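\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ck}{C^k([0,1])}

\begin{document}

\title[Local density of Caputo-stationary functions via the binomial series]
{Local density of Caputo-stationary functions\\ via the binomial series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bucur's theorem that the functions whose Caputo
derivative of order $s\in(0,1)$ vanishes in $[0,\infty)$ are dense in $\Ck$.
The function $(2+x)_+^s-(1+x)_+^s$ is Caputo-stationary, and none of its Taylor
coefficients at the origin is zero. As a consequence, its dilations already span
a dense subspace.
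\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Derivatives of fractional order are a standard way of modelling materials and
processes with memory. The one proposed by Caputo in \cite{C67} is a weighted
integral of the past rates of change of a function. A function with zero
classical derivative in an interval is constant there. A function with zero
Caputo derivative in a bounded interval can instead have almost any shape there,
if its past is suitably chosen. This was discovered by Bucur in \cite{B17}, and
the aim of this note is to prove it by a direct computation.

We keep the setting of \cite{B17}. Given $a\in\R$ and $s\in(0,1)$, the space
$C_a^{1,s}$ consists of the functions $u\colon\R\to\R$ such that, for every
$x>a$, $u$ is absolutely continuous in $[a,x]$ and $y\mapsto u'(y)(x-y)^{-s}$ is
integrable in $(a,x)$.

\begin{defn}
For $u\in C_a^{1,s}$ and $x>a$, the Caputo derivative with initial point $a$ is
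\begin{equation}\label{caputo}
D_a^su(x):=\frac1{\Gamma(1-s)}\int_a^x u'(y)(x-y)^{-s}\,dy,
\end{equation}
where $\Gamma$ is Euler's Gamma function. When $D_a^su$ vanishes at every point
of an interval, $u$ is called Caputo-stationary in that interval.
\end{defn}

For $k\in\N_0=\{0,1,2,\dots\}$, the Banach space $\Ck$ carries the norm
\[
\|f\|_{\Ck}:=\sum_{l=0}^k\,\sup_{[0,1]}|f^{(l)}|.
\]
The statement that we prove is the main theorem of \cite{B17}.

\begin{thm}\label{main}
Fix $k\in\N_0$ and $s\in(0,1)$. Given $f\in\Ck$ and $\varepsilon>0$, one can
find $a<0$ and $u\in C_a^{1,s}$ with
\[
D_a^su=0\ \text{ in }[0,\infty)
\qquad\text{and}\qquad
\|u-f\|_{\Ck}<\varepsilon.
\]
\end{thm}

The function $u$ that we produce vanishes in $(-\infty,a]$, so it also respects
the convention of \cite{B17} that functions are constant before the initial
point.

\medskip

We write $x_+:=\max\{x,0\}$, and we use two classical facts. The first is the
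binomial series
\begin{equation}\label{binom}
(r+z)^s=\sum_{i=0}^\infty\binom si r^{s-i}z^i\quad\text{for }|z|<r,
\qquad\text{where }\ \binom si:=\prod_{j=0}^{i-1}\frac{s-j}{j+1}.
\end{equation}
The second is the Weierstrass Theorem, in the form: \emph{polynomials are dense
in $\Ck$}. This follows from the usual case $k=0$ by approximating $f^{(k)}$
uniformly and integrating $k$ times.

\section{Strategy of the proof}\label{strategy}

The proof in \cite{B17} follows the method devised by Dipierro, Savin and
Valdinoci \cite{DSV17} for the fractional Laplacian. It solves the equation with
a prescribed past through a representation formula, establishes the regularity
and the boundary asymptotics of the solution, and obtains $x^s$ as a blow-up
limit. An argument by contradiction then gives a solution with prescribed
derivatives at a point, and a rescaling brings it close to a monomial. Carbotti,
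Dipierro and Valdinoci extended this scheme to Caputo derivatives of any
non-integer order \cite{CDV18} and to more general operators \cite{CDVbook}.

For the fractional Laplacian there are shorter arguments, two of which are close
to ours. In dimension one, Valdinoci \cite{V17} starts from an explicit
$s$-harmonic power function, and keeps the argument by contradiction and the
rescaling. Krylov \cite{K18} works in the closure of a space of Riesz
potentials. He differentiates the kernel with respect to its pole, shows that
the closure contains all powers of the distance and then the Gaussians, and
concludes by mollification. As in these papers, we use explicit powers and argue
inside a closed subspace. A different route, based on the Hahn--Banach Theorem
and unique continuation, is due to Ghosh, Salo and Uhlmann \cite{GSU20}.

Our observation is that the single function
\begin{equation}\label{defw}
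w(x):=(2+x)_+^s-(1+x)_+^s
\end{equation}
and its dilations $w_t(x):=w(tx)$, with $t>0$, are enough. Thus we do not need
to solve any equation, to study boundary behavior, to prescribe derivatives or
to use duality. There are two steps.

\begin{itemize}
\item In Section \ref{family} we check that each $w_t$ is Caputo-stationary in
$[0,\infty)$, because its two terms have the same constant Caputo derivative.
The underlying integral identity is classical and goes back to Abel's work on
the tautochrone.
\smallskip
\item In Section \ref{proof} we expand $w_t$ in powers of $t$ and read off the
monomials one after the other. The idea of extracting monomials from the
dilations of a function with nonzero Taylor coefficients is borrowed from the
approximation theory of neural networks, see Leshno, Lin, Pinkus and Schocken
\cite{LLPS93} and \cite[Section 3]{P99}.
\end{itemize}

\section{An explicit family of Caputo-stationary functions}\label{family}

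The next Lemma is the only place where a Caputo derivative is computed.

\begin{lem}\label{stat}
Let $t>0$ and $a\le-2/t$. Then $w_t\in C_a^{1,s}$ and $D_a^sw_t=0$ in
$[0,\infty)$.
\end{lem}

\begin{proof}
For $b\ge a$, let $p_b(x):=(x-b)_+^s$. This function is absolutely continuous in
bounded intervals, with $p_b'(y)=0$ for $y<b$ and $p_b'(y)=s(y-b)^{s-1}>0$ for
$y>b$. If $x>b$, the substitution $y=b+(x-b)z$ gives
\[
\int_a^x p_b'(y)(x-y)^{-s}\,dy
=s\int_b^x(y-b)^{s-1}(x-y)^{-s}\,dy
=s\int_0^1z^{s-1}(1-z)^{-s}\,dz<\infty,
\]
while for $a<x\le b$ the first integrand is zero. Hence $p_b\in C_a^{1,s}$, and
in $(b,\infty)$ the function $D_a^sp_b$ equals a constant that does not depend
on $b$. Since
\[
w_t=t^s\big(p_{-2/t}-p_{-1/t}\big),
\]
we get that $w_t\in C_a^{1,s}$ and that $D_a^sw_t=0$ in
$(-1/t,\infty)\supset[0,\infty)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

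We now show that the functions $w_t$ span a dense subspace of $\Ck$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ be the closure in $\Ck$ of the linear span of the functions $w_t$,
$t>0$, restricted to $[0,1]$. By Lemma \ref{stat}, a linear combination $u$ of
$w_{t_1},\dots,w_{t_n}$ belongs to $C_a^{1,s}$ and satisfies $D_a^su=0$ in
$[0,\infty)$, with $a:=-2/\min_jt_j<0$. So it is enough to prove that $V=\Ck$.
By the Weierstrass Theorem, this holds if $V$ contains every monomial
$q_m(x):=x^m$.

Let $0<t\le1/2$. By \eqref{binom}, in $[0,1]$ we have
\begin{equation}\label{series}
w_t=\sum_{i=0}^\infty c_i\,t^i\,q_i,
\qquad\text{where }\ c_i:=\binom si\big(2^{s-i}-1\big).
\end{equation}
As $0<s<1$, both factors of $c_i$ are nonzero and at most $1$ in absolute value.
Moreover $\|q_i\|_{\Ck}\le(k+1)\,i^k$ for $i\ge1$, so the series converges in
$\Ck$.

We argue by induction. Let $m\in\N_0$ and suppose that $q_i\in V$ for all $i<m$
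(for $m=0$ nothing is assumed). Then
\[
v_t:=\frac1{c_mt^m}\Big(w_t-\sum_{i<m}c_i\,t^i\,q_i\Big)\in V,
\]
and \eqref{series} yields
\[
\|v_t-q_m\|_{\Ck}
\le\frac{k+1}{|c_m|}\sum_{i>m}i^k\,t^{i-m}
\le t\;\frac{k+1}{|c_m|}\sum_{i>m}i^k\,2^{m+1-i}.
\]
The last series converges and does not depend on $t$, hence $v_t\to q_m$ as
$t\to0^+$. Since $V$ is closed, $q_m\in V$. This completes the induction and the
proof.
\end{proof}

\section*{Appendix}

The approximating functions can also be written in closed form. This is not
needed for Theorem \ref{main}, and we include it as an illustration. For
$m\in\N_0$ and $0<h\le1/(2m+2)$, let
\[
u_{m,h}:=\frac1{m!\,c_m\,h^m}\sum_{j=0}^m(-1)^{m-j}\binom mj\,w_{(j+1)h}.
\]
By Lemma \ref{stat}, this function is Caputo-stationary in $[0,\infty)$ with
initial point $-2/h$. The number
\[
d_i:=\sum_{j=0}^m(-1)^{m-j}\binom mj(j+1)^i
\]
is an $m$-th forward difference of a monic polynomial of degree $i$. Therefore
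$d_i=0$ for $i<m$ and $d_m=m!$, and in any case $|d_i|\le2^m(m+1)^i$. From
\eqref{series} we obtain
\[
\|u_{m,h}-q_m\|_{\Ck}
\le\frac{2^m(k+1)}{m!\,|c_m|}\sum_{i>m}i^k(m+1)^i\,h^{i-m}\le Ch,
\]
where $C$ depends only on $s$, $k$ and $m$. For instance, when $s=1/2$ and $m=1$
we find the Caputo-stationary function
\[
u_{1,h}(x)=\frac{4+2\sqrt2}{h}
\Big(\sqrt{(2+hx)_+}-\sqrt{(1+hx)_+}-\sqrt{(2+2hx)_+}+\sqrt{(1+2hx)_+}\Big),
\]
which tends to $x$ in $\Ck$ as $h\to0^+$, for every $k$.

\end{document}
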